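\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\mathrm{Re\,}}
\newcommand{\Db}{\overline{\mathbb{D}}}

\begin{document}

\title[Analytic capacity of Minkowski sums]{Analytic capacity of Minkowski sums and a conjecture of Younsi and Ransford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Brunn--Minkowski inequality $\gamma(K+B)\geq\gamma(K)+\gamma(B)$ for analytic capacity, where $K$ is an arbitrary compact plane set and $B$ is convex. We also prove that $\gamma(K_r)/r$ is a nonincreasing function of $r$, where $K_r$ is the closed $r$-neighborhood of $K$. As an application, one linear system of polynomial size gives $\gamma(K_r)$ to any prescribed relative accuracy, whatever the geometry of $K$. Finally, we disprove the monotonicity conjecture of Younsi and Ransford.
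\end{abstract}

\maketitle

\section{Introduction}

Given a nonempty compact set $K\subset\mathbb{C}$, write $\Omega(K)$ for the component of $\mathbb{C}_\infty\setminus K$ that contains $\infty$. The \textit{analytic capacity} of $K$ is the number
$$
\gamma(K):=\sup\{|f'(\infty)|: f \text{ holomorphic in }\Omega(K),\ |f|\leq1\},
$$
where $f(z)=f(\infty)+f'(\infty)/z+\cdots$ near infinity. It goes back to the work of Ahlfors \cite{AHL} on removable singularities, and it governs uniform rational approximation through the theorems of Vitushkin \cite{VIT}.

Much of what is known about $\gamma$ for general sets holds only up to constants, the main example being Tolsa's semi-additivity theorem \cite{TOL}. Younsi and Ransford \cite{YR} took up the exact inequality $\gamma(E\cup F)\leq\gamma(E)+\gamma(F)$. They reduced it to unions of disjoint disks with a common radius. For $Z=(z_1,\dots,z_n)$ and $1\leq m<n$, they studied the ratio
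$$
R(Z,r,m):=\frac{\gamma(E\cup F)}{\gamma(E)+\gamma(F)},\qquad E:=\bigcup_{j\leq m}\Db(z_j,r),\quad F:=\bigcup_{j>m}\Db(z_j,r).
$$
On the basis of their computations, they conjectured that \emph{$R(Z,r,m)$ decreases with $r$ as long as the disks stay disjoint} \cite[Conjecture 8.1]{YR}. They proved this for $n=2$, using theta-functions and a computer calculation \cite[Theorem 8.2]{YR}.

Subadditivity has very recently been established by Zhong \cite{ZHO} when one of the sets is a continuum, and by Sarkar \cite{SAR} in general. Sarkar even obtains
\begin{equation}\label{strong}
\gamma(E\cup F)+\gamma(E\cap F)\leq\gamma(E)+\gamma(F)
\end{equation}
for all compact $E,F$. As noted in \cite[Remark 1.5]{SAR}, this leaves the monotonicity conjecture open.

A union of equal disks is the Minkowski sum of a finite set and a disk, so the conjecture is a question about Minkowski sums. We write
$$
K+B:=\{k+b:k\in K,\ b\in B\},\qquad K_r:=K+\Db(0,r).
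$$
Our results are as follows.
\begin{itemize}
\item For every compact $K$ and every compact convex $B$, we have $\gamma(K+B)\geq\gamma(K)+\gamma(B)$.
\item For every compact $K$, the quotient $\gamma(K_r)/r$ is nonincreasing in $r$. When $K$ has two points, this is the case $n=2$ of the conjecture.
\item If $K$ lies in the unit disk, then $\gamma(K_r)$ is given with relative error $\epsilon$ by one explicit linear system, of size polynomial in $1/\epsilon$ and $1/r$.
\item The conjecture is false. The ratio $R(Z,r,m)$ can pass close to any prescribed finite sequence of values in $[1/2,1]$.
\end{itemize}

For continua, $\gamma$ coincides with logarithmic capacity, and the first inequality is known when both sets are convex; see Pommerenke \cite{POM} and Borell \cite{BOR}. The new feature here is that $K$ is arbitrary. The second result is an analogue of Kneser's lemma on the volume of parallel sets \cite{KNE}, from whose proof we borrow a geometric observation. The third rests on Melnikov's discrete approach \cite{MEL}. We do not obtain the Brunn--Minkowski inequality for two arbitrary sets, and our results do not bear on Vitushkin's question about Favard length.

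Section \ref{sec2} recalls the facts that we use. The Brunn--Minkowski inequality is proved in Section \ref{sec3}, and the monotonicity theorem in Section \ref{sec4}. Section \ref{sec5} contains the application to computation. The conjecture is disproved in Section \ref{sec6}, which ends with some open questions.

Throughout, compact sets are nonempty, $dA$ denotes area measure, and $C$ is an absolute constant whose value may change from line to line.

\section{Preliminaries on analytic capacity}\label{sec2}

The following facts can be found in \cite{GAR}. Analytic capacity is monotone and satisfies $\gamma(aK+b)=|a|\gamma(K)$. It is outer regular: $\gamma(K_r)\to\gamma(K)$ as $r\to0$. If $K$ is covered by finitely many closed disks, then $\gamma(K)$ is at most the sum of their radii. If $K$ is a continuum with more than one point, then there is a conformal map $\Phi$ of $\{|w|>1\}\cup\{\infty\}$ onto $\Omega(K)$ with $\Phi(w)=\gamma(K)w+O(1)$ near $\infty$.

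\subsection{Analytic boundary}
Suppose that $\Omega=\Omega(K)$ is bounded by finitely many disjoint analytic Jordan curves. Let $\nu$ be the unit normal pointing into $\Omega$. We orient the boundary by the tangent $\tau:=i\nu$, and let $\kappa:=\partial_\tau\arg\nu$ be its curvature.

\begin{theorem}[Ahlfors \cite{AHL}, Garabedian \cite{GARA}]\label{AG}
There are functions $f$ and $q$, holomorphic in a neighborhood of $\overline\Omega$, such that
\begin{enumerate}[\rm(i)]
\item $f(\infty)=0$, $f'(\infty)=\gamma(K)$, $|f|<1$ in $\Omega$ and $|f|=1$ on $\partial\Omega$;
\item $q(\infty)=1$, $q$ has no zeros in $\overline\Omega$, and $\int_{\partial\Omega}|q|^2|dz|=2\pi\gamma(K)$.
\end{enumerate}
\end{theorem}

See also \cite[Theorems 2.1 and 2.2]{YR}. We need two boundary identities.

\begin{lemma}\label{ident}
On $\partial\Omega$ we have
\begin{equation}\label{phase}
fq^2\nu=|q|^2
\end{equation}
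and
\begin{equation}\label{normal}
\partial_\nu|q|^2+\kappa|q|^2=|f'||q|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $dz=i\nu|dz|$, Cauchy's theorem gives
$$
\int_{\partial\Omega}fq^2\nu\,|dz|=2\pi(fq^2)'(\infty)=2\pi\gamma(K)=\int_{\partial\Omega}|q|^2|dz|.
$$
As $|fq^2\nu|=|q|^2$, this forces \eqref{phase}.

By the Cauchy--Riemann equations, $\partial_\tau\arg g=\partial_\nu\log|g|$ for any nonvanishing holomorphic $g$. Also $\partial_\nu\log|f|=-|f'|$, by (i). Differentiating $\arg(fq^2\nu)=0$ along the boundary, we obtain $-|f'|+\partial_\nu\log|q|^2+\kappa=0$, which is \eqref{normal}.
\end{proof}

\subsection{Piecewise-analytic boundary}
Garabedian's duality remains valid in the presence of corners.

\begin{theorem}[{\cite[Theorem 4.5 and Corollary 5.5]{YR}}]\label{dual}
Suppose that $\Omega=\Omega(K)$ is bounded by finitely many disjoint Jordan curves, each of which is analytic or consists of finitely many circular arcs meeting transversally. Then
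$$
\gamma(K)=\inf\frac1{2\pi}\int_{\partial\Omega}|g|^2|dz|,
$$
where the infimum is over all $g$ holomorphic in a neighborhood of $\overline\Omega$ with $g(\infty)=1$.
\end{theorem}

\section{A Brunn--Minkowski inequality}\label{sec3}

The aim of this section is to prove:

\begin{theorem}\label{BM}
Let $K$ be compact and let $B$ be compact and convex. Then
$$
\gamma(K+B)\geq\gamma(K)+\gamma(B).
$$
\end{theorem}

Equality holds when $K$ is a positive multiple of $B$. The idea of the proof is to let $K$ grow into $K+B$, and to show that the capacity increases at rate at least $\gamma(B)$.

\subsection{The first variation}
The first lemma is one half of a Hadamard formula. Such formulas for $\gamma$ are known, see \cite{SAR,ZHO} and the references there. We include the short proof of the half that we need.

\begin{lemma}\label{var}
Let $u:\mathbb{C}\to\mathbb{R}$ be real-analytic, with $u(z)\to+\infty$ as $z\to\infty$, and put $L(t):=\{u\leq t\}$. Let $t$ be a regular value of $u$ with $L(t)\neq\emptyset$, and let $f,q$ be the functions of Theorem \ref{AG} for $\Omega:=\Omega(L(t))$. Then
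$$
\liminf_{\epsilon\to0^+}\frac{\gamma(L(t))-\gamma(L(t-\epsilon))}{\epsilon}\geq\frac1{2\pi}\int_{\partial\Omega}\frac{|f'||q|^2}{|\nabla u|}\,|dz|.
$$
\end{lemma}

\begin{proof}
The boundary of $\Omega$ is a union of components of $\{u=t\}$. It therefore consists of disjoint analytic Jordan curves, and $\nu=\nabla u/|\nabla u|$. Put $V:=1/|\nabla u|$.

For small $\epsilon>0$, the domain $\Omega_\epsilon:=\Omega(L(t-\epsilon))$ is obtained from $\Omega$ by adding a thin collar along each boundary curve. Its boundary is parametrized by
$$
z\mapsto z-\epsilon V(z)\nu(z)+O(\epsilon^2)\qquad(z\in\partial\Omega),
$$
with length element $(1-\epsilon\kappa V+O(\epsilon^2))|dz|$. The function $q$ is holomorphic near $\overline{\Omega}_\epsilon$. By Theorem \ref{dual},
$$
2\pi\gamma(L(t-\epsilon))\leq\int_{\partial\Omega_\epsilon}|q|^2|dz|
=2\pi\gamma(L(t))-\epsilon\int_{\partial\Omega}V\bigl(\partial_\nu|q|^2+\kappa|q|^2\bigr)|dz|+O(\epsilon^2).
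$$
Now apply \eqref{normal}.
\end{proof}

The next lemma is the main step. Denote the support function of $B$ by
$$
h_B(\zeta):=\max_{b\in B}\Re(b\overline\zeta).
$$

\begin{lemma}\label{key}
Let $\Omega,f,q$ be as in Theorem \ref{AG}, and let $B$ be a compact convex set with $0$ in its interior. Then
$$
\frac1{2\pi}\int_{\partial\Omega}h_B(\nu)|f'||q|^2|dz|\geq\gamma(B).
$$
\end{lemma}

\begin{proof}
Let $G$ be Green's function of $\Omega$ with pole at $\infty$, and let $d\omega:=(2\pi)^{-1}\partial_\nu G\,|dz|$ be harmonic measure at $\infty$. The function $-\log|f|-G$ is superharmonic in $\Omega$ and vanishes on $\partial\Omega$, so it is nonnegative. Comparing normal derivatives gives $|f'|\geq\partial_\nu G$ on $\partial\Omega$. Since $h_B\geq0$, it suffices to prove that
$$
\int_{\partial\Omega}h_B(\nu)|q|^2\,d\omega\geq\gamma(B).
$$

Let $\Phi(w)=\gamma(B)w+O(1)$ be the conformal map onto $\Omega(B)$. It extends continuously to the unit circle, which it maps into $B$. Hence $\chi(w):=w\Phi(1/w)$ is holomorphic in $\mathbb{D}$ and continuous on $\Db$, and $\chi(0)=\gamma(B)$.

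For $z\in\partial\Omega$, the point $\Phi(1/f(z))$ belongs to $B$. By \eqref{phase}, we have $\overline\nu|q|^2=fq^2$. Thus, on $\partial\Omega$,
$$
h_B(\nu)|q|^2\geq\Re\bigl(\Phi(1/f)\,\overline\nu\bigr)|q|^2=\Re\bigl(\chi(f)q^2\bigr).
$$
The function $\chi(f)q^2$ is holomorphic in $\Omega$ and continuous on $\overline\Omega$. Its integral against $\omega$ is therefore its value at $\infty$, which is $\gamma(B)$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{BM}]
By outer regularity, we may replace $B$ by $B_\eta$ with $\eta>0$. After a translation, we may thus assume that $0$ is interior to $B$. Define
$$
d(z):=\min\{t\geq0:z\in K+tB\}.
$$
This function is Lipschitz and tends to $+\infty$ at infinity. Since $B$ is convex, we have $tB+sB=(t+s)B$, and so
$$
d(z+sb)\leq d(z)+s\qquad(z\in\mathbb{C},\ b\in B,\ s>0).
$$

Fix $0<\delta<1/2$. Let $u$ be the convolution of $d$ with a Gaussian probability density, so concentrated that $|u-d|\leq\delta$. Then $u$ is real-analytic and satisfies the last displayed inequality too. Letting $s\to0$ gives $h_B(\nabla u)\leq1$. On each regular level curve of $u$ we therefore have
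$$
\frac{1}{|\nabla u|}\geq h_B(\nu).
$$

For $t\geq\delta$, put $\varphi(t):=\gamma(\{u\leq t\})$. This function is nondecreasing, hence differentiable almost everywhere. By Sard's theorem and Lemmas \ref{var} and \ref{key}, we have $\varphi'\geq\gamma(B)$ almost everywhere. Finally, $K\subseteq\{u\leq\delta\}$ and $\{u\leq1-\delta\}\subseteq K+B$. Hence
$$
\gamma(K+B)-\gamma(K)\geq\varphi(1-\delta)-\varphi(\delta)\geq\int_\delta^{1-\delta}\varphi'(t)\,dt\geq(1-2\delta)\gamma(B).
$$
Let $\delta\to0$.
\end{proof}

If $B$ is merely connected, then \eqref{strong} gives the inequality up to a factor $2$ in the last term. This is the only proof in which we use \cite{SAR}.

\begin{proposition}
If $K$ is compact and $B$ is a continuum, then
$$
\gamma(K+B)\geq\gamma(K)+\tfrac14\operatorname{diam}B\geq\gamma(K)+\tfrac12\gamma(B).
$$
\end{proposition}

\begin{proof}
Recall that $\frac14\operatorname{diam}X\leq\gamma(X)\leq\frac12\operatorname{diam}X$ for every continuum $X$ \cite[\S5.3]{RAN}. This gives the second inequality.

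Choose $b_0,b_1\in B$ such that $v:=b_1-b_0$ has modulus $\operatorname{diam}B$, and put $E_n:=\bigcup_{j=0}^{n-1}(K+B+jv)$. Both $E_n$ and $K+B+nv$ contain $K+b_0+nv$. By \eqref{strong},
$$
\gamma(E_{n+1})\leq\gamma(E_n)+\gamma(K+B)-\gamma(K).
$$
On the other hand, $E_n$ contains a continuum of diameter at least $n|v|$. Therefore
$$
n|v|/4\leq\gamma(E_n)\leq\gamma(K)+n\bigl(\gamma(K+B)-\gamma(K)\bigr).
$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Analytic capacity of parallel sets}\label{sec4}

Since $K_s=K_r+\Db(0,s-r)$, Theorem \ref{BM} shows that $\gamma(K_r)-r$ is nondecreasing in $r$. We now bound the growth from the other side.

\begin{theorem}\label{mono}
For every compact set $K$,
$$
\frac{\gamma(K_s)}{s}\leq\frac{\gamma(K_r)}{r}\qquad(0<r<s).
$$
The inequality is strict if $K$ is a finite set with at least two points and the closed disks of radius $r$ about these points are pairwise disjoint.
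\end{theorem}

In particular, for $n\geq2$ disjoint disks of radius $r$ with fixed centers, the capacity of the union divided by the sum of the $n$ capacities is strictly decreasing in $r$. For $n=2$, this is \cite[Theorem 8.2]{YR}.

Let $Z=\{z_1,\dots,z_n\}$ be a finite set, and write $\Omega_t:=\Omega(Z_t)$. Call $t>0$ \textit{regular} if no two of the circles $|z-z_j|=t$ are tangent and no three have a common point. All but finitely many $t$ are regular, and Theorem \ref{dual} applies to $Z_t$ for regular $t$. The proof rests on the following lemma.

\begin{lemma}\label{means}
Let $r<s$ be regular, and let $g$ be holomorphic in a neighborhood of $\overline\Omega_r$. Then
$$
\frac1s\int_{\partial\Omega_s}|g|^2|dz|\leq\frac1r\int_{\partial\Omega_r}|g|^2|dz|-4\int_r^s\Bigl(\int_{\Omega_t}|g'|^2dA\Bigr)\frac{dt}{t}.
$$
\end{lemma}

\begin{proof}
Put $\Theta_j(t):=\{\theta\in[0,2\pi):z_j+te^{i\theta}\in\partial\Omega_t\}$. For regular $t$, the corresponding arcs cover $\partial\Omega_t$ and overlap in at most finitely many points.

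We claim that $\Theta_j(t)\subseteq\Theta_j(t')$ whenever $t'<t$. This is the star-shapedness used in Kneser's lemma. Let $\theta\in\Theta_j(t)$ and write $w_x:=z_j+xe^{i\theta}$. Since $\operatorname{dist}(w_t,Z)=t$, the triangle inequality gives $\operatorname{dist}(w_x,Z)=x$ for $0<x\leq t$. Now $w_t\in\overline\Omega_t\subseteq\Omega_{t'}$, and the segment $(w_{t'},w_t]$ does not meet $Z_{t'}$. So this segment lies in $\Omega_{t'}$. Thus $w_{t'}\in\partial\Omega_{t'}$, as claimed.

For $\theta\in\Theta_j(r)$, define
$$
T_j(\theta):=\sup\{t\in[r,s]:\theta\in\Theta_j(t)\},\qquad U_j(t,\theta):=|g(z_j+te^{i\theta})|^2.
$$
By the claim, $\theta\in\Theta_j(t)$ for $r\leq t<T_j(\theta)$. Hence $U_j(\cdot,\theta)$ is smooth on $[r,T_j(\theta)]$, and
$$
U_j(T_j(\theta),\theta)=U_j(r,\theta)+\int_r^{T_j(\theta)}\partial_tU_j(t,\theta)\,dt.
$$
Integrate over $\theta\in\Theta_j(r)$ and sum over $j$. Since $U_j\geq0$ and $T_j=s$ on $\Theta_j(s)$, the left side is at least $s^{-1}\int_{\partial\Omega_s}|g|^2|dz|$. By Fubini's theorem, the right side equals
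$$
\frac1r\int_{\partial\Omega_r}|g|^2|dz|+\int_r^s\Bigl(\int_{\partial\Omega_t}\partial_\nu|g|^2|dz|\Bigr)\frac{dt}{t}.
$$
Finally, $\Delta|g|^2=4|g'|^2$, and $\nabla|g|^2=O(|z|^{-2})$ at infinity. For regular $t$, Green's formula therefore gives
$$
\int_{\partial\Omega_t}\partial_\nu|g|^2|dz|=-4\int_{\Omega_t}|g'|^2dA.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Suppose first that $K=Z$ is finite. If $r,s$ are regular, then Lemma \ref{means} and Theorem \ref{dual} give $\gamma(Z_s)/s\leq\gamma(Z_r)/r$. For other $r,s$, approximate them from above by regular values and use outer regularity.

For general $K$ and $\delta>0$, choose a finite set $Z\subseteq K$ with $K\subseteq Z_\delta$. Then
$$
\gamma(K_s)\leq\gamma(Z_{s+\delta})\leq\frac{s+\delta}{r}\,\gamma(Z_r)\leq\frac{s+\delta}{r}\,\gamma(K_r),
$$
and we let $\delta\to0$.

It remains to prove strictness. Let the disks $\Db(z_j,r)$ be disjoint, with $n\geq2$, and let $f,q$ be as in Theorem \ref{AG} for $\Omega_r$. If $q$ were constant, then \eqref{phase} would give $f(z)=r/(z-z_j)$ on the $j$-th circle, and hence throughout $\Omega_r$. This cannot hold for two different $j$. So $q$ is nonconstant, and Lemma \ref{means} with $g=q$ gives strict inequality for each regular $s>r$. The other values of $s$ follow from the monotonicity already proved.
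\end{proof}

\begin{corollary}\label{stab}
Let $E,F$ be compact and let $r>0$.
\begin{enumerate}[\rm(i)]
\item The function $t\mapsto\gamma((tE)_r)$ is nondecreasing on $(0,\infty)$.
\item If $E\subseteq F_\delta$, then $\gamma(E_r)\leq(1+\delta/r)\gamma(F_r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), note that $\gamma((tE)_r)=t\gamma(E_{r/t})$. For (ii), note that $E_r\subseteq F_{r+\delta}$.
\end{proof}

Equality holds in (ii) when $F=\{0\}$ and $E=\Db(0,\delta)$.

\section{Computation of analytic capacity}\label{sec5}

The method of \cite{YR} converges for each set with piecewise-analytic boundary, but it comes with no rate that is uniform over sets. Theorem \ref{mono} supplies the stability needed for such a rate.

\subsection{Discretization}
Let $\Lambda:=\mathbb{Z}+i\mathbb{Z}$ and $h>0$. For a point $a$, let $Q_a$ be the closed square of side $h$ centered at $a$, with sides parallel to the axes. The following lemma is a quantitative form of an argument of Melnikov \cite{MEL}.

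\begin{lemma}\label{disc}
Let $S$ be a set of $N\geq2$ points in a translate of $h\Lambda$. Let $\mu$ be a measurable function vanishing outside $\bigcup_{a\in S}Q_a$. Suppose that
$$
|\mu|\leq M\qquad\text{and}\qquad\Bigl|\int\frac{\mu(w)}{z-w}\,dA(w)\Bigr|\leq1\quad(z\in\mathbb{C}).
$$
Then, for every $\rho>0$,
$$
\gamma(S_\rho)\geq\frac{|\int\mu\,dA|}{1+M(Ch\log N+h^2/\rho)}.
$$
\end{lemma}

\begin{proof}
Put $c_a:=\int_{Q_a}\mu\,dA$ and $g(z):=\sum_{a\in S}c_a/(z-a)$, so that $|c_a|\leq Mh^2$ and $g'(\infty)=\int\mu\,dA$. Fix $z\notin S_\rho$. We compare $g(z)$ with the Cauchy integral of $\mu$, square by square.

There are at most $25$ points $a\in S$ with $|z-a|\leq2h$, and at most one with $|z-a|<h/2$. They contribute at most $Mh^2/\rho+48Mh$ to $|g(z)|$. Their squares lie in $\Db(z,3h)$, and so contribute at most $6\pi Mh$ to the integral.

If $|z-a|>2h$, then
$$
\Bigl|\frac{c_a}{z-a}-\int_{Q_a}\frac{\mu(w)}{z-w}\,dA(w)\Bigr|\leq\frac{2Mh^3}{|z-a|^2}.
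$$
The $k$-th closest of these points is at distance at least $h\sqrt k/C$ from $z$, so the errors add up to at most $CMh\log N$. Thus $|g|\leq1+M(Ch\log N+h^2/\rho)$ off $S_\rho$, and the lemma follows.
\end{proof}

\subsection{A uniform rate of convergence}
For a finite set $S$, let $\mathcal{C}$ be the matrix indexed by $S$ with entries $1/(a-b)$ for $a\neq b$ and zeros on the diagonal. Melnikov's \textit{discrete analytic capacity} is
$$
\lambda(S,\rho):=\bigl\langle(\rho^{-1}I+\rho\,\mathcal{C}\mathcal{C}^*)^{-1}\mathbf{1},\mathbf{1}\bigr\rangle,\qquad\mathbf{1}:=(1,\dots,1).
$$
Set
$$
M_1:=\rho^4\sum_{a\neq b}|a-b|^{-4},\qquad M_2:=\rho\Bigl(\sum_{a\neq b}|a-b|^{-2}\Bigr)^{1/2}M_1^{1/2}.
$$
If the disks $\Db(a,2\rho)$, $a\in S$, are pairwise disjoint, then
\begin{equation}\label{mel}
\frac{\gamma(S_\rho)}{1+4M_2}\leq\lambda(S,\rho)\leq(1+2M_1)\gamma(S_\rho).
\end{equation}
This is \cite[Theorem 2]{MEL}; see also \cite[\S7.2]{YR}.

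\begin{theorem}\label{comp}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $K\subseteq\Db$ be compact, let $0<r\leq1$ and let $0<\epsilon<\epsilon_0$. Put
$$
h:=(\epsilon^2r)^5,\qquad\rho:=h^{9/5},\qquad S:=h\Lambda\cap K_r.
$$
Then $S$ has at most $C\epsilon^{-20}r^{-10}$ points, and
$$
|\lambda(S,\rho)-\gamma(K_r)|\leq C\epsilon\,\gamma(K_r).
$$
\end{theorem}

\begin{proof}
Since $K_r\subseteq\Db(0,2)$, the number $N$ of points of $S$ is at most $Ch^{-2}$. As $S_\rho\subseteq K_{r+\rho}$ and $\rho\leq\epsilon r$, Theorem \ref{mono} gives
$$
\gamma(S_\rho)\leq(1+\epsilon)\gamma(K_r).
$$

For the lower bound, put $\delta:=\epsilon r$. Let $f$ be an extremal function for $\gamma(K_{r-\delta})$ with $f(\infty)=0$, extended by zero outside $\Omega(K_{r-\delta})$. Let $\phi\geq0$ be a smooth radial function of integral one, supported in $\Db(0,\delta/2)$, with $\int|\nabla\phi|\,dA\leq C/\delta$. Then $F:=f*\phi$ is smooth and bounded by $1$, and it equals $f$ outside $K_{r-\delta/2}$.

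Put $\mu:=\pi^{-1}\overline\partial F$. This function is supported in $K_{r-\delta/2}$ and satisfies $|\mu|\leq C/\delta$. Its Cauchy integral is $F$. By Theorem \ref{mono} again,
$$
\Bigl|\int\mu\,dA\Bigr|=\gamma(K_{r-\delta})\geq(1-\epsilon)\gamma(K_r).
$$
Since $h\leq\delta/2$, the squares $Q_a$, $a\in S$, cover the support of $\mu$. Moreover,
$$
h\log N+h^2/\rho\leq Ch^{1/5}=C\epsilon\delta.
$$
Lemma \ref{disc} now yields $\gamma(S_\rho)\geq(1-C\epsilon)\gamma(K_r)$.

It remains to apply \eqref{mel}. We have $4\rho<h$ if $\epsilon_0$ is small. Summing over the lattice, we find
$$
\sum_{a\neq b}|a-b|^{-4}\leq Ch^{-6},\qquad\sum_{a\neq b}|a-b|^{-2}\leq Ch^{-4}\log(1/h).
$$
Thus $M_1\leq Ch^{6/5}$ and $M_2\leq Ch^{2/5}(\log(1/h))^{1/2}$. Both are at most $C\epsilon$.
\end{proof}

\begin{remark}
By Corollary \ref{stab}(ii), it is enough to know $K$ to within Hausdorff distance $\epsilon r$. The exponents are far from practical. The point is that they do not depend on $K$.
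\end{remark}

\section{The monotonicity conjecture}\label{sec6}

\subsection{A counterexample}
By monotonicity of $\gamma$ and by \eqref{strong}, we always have $1/2\leq R(Z,r,m)\leq1$. Within these bounds, the ratio can rise and fall as often as we wish.

\begin{theorem}\label{counter}
Let $t_1,\dots,t_k\in[1/2,1]$ and let $\epsilon>0$. Then there exist $Z=(z_1,\dots,z_n)$, an integer $1\leq m<n$ and radii $0<r_1<\dots<r_k$ such that the disks $\Db(z_l,r_k)$ are pairwise disjoint and
$$
|R(Z,r_j,m)-t_j|<\epsilon\qquad(j=1,\dots,k).
$$
In particular, \cite[Conjecture 8.1]{YR} is false.
\end{theorem}

The mechanism is saturation. A fine lattice of small disks filling a large disk has almost the capacity of the large disk, well before the small disks touch. Two interlaced lattices then give a ratio close to $1/2$. As the radius grows further, a larger and sparser lattice, placed far away, takes over and raises the ratio again.

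\begin{lemma}\label{cloud}
Let $0<h\leq\varrho/4$, and let $S$ consist of the points of a translate of $h\Lambda$ that lie in $\Db(0,\varrho)$. Then, for all $r>0$,
$$
\gamma(S_r)\geq\frac{\pi(\varrho-h)^2}{\pi\varrho+Ch\log(\varrho/h)+h^2/r}.
$$
\end{lemma}

\begin{proof}
The Cauchy integral of the indicator function of $\Db(0,\varrho-h)$ has modulus at most $\pi(\varrho-h)$. Apply Lemma \ref{disc} to this indicator function divided by $\pi\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may assume that $1/2<t_j<1$ for all $j$. Put $\alpha_j:=1-t_j$ and $\beta_j:=2t_j-1$. These numbers are positive, and
$$
\alpha_j+\beta_j=t_j,\qquad2\alpha_j+\beta_j=1.
$$
We use two parameters, a large number $T\geq2$ and a small number $\eta>0$, with $\eta$ chosen after $T$. Set
$$
h_j:=\eta T^{2j},\qquad r_j:=\eta^2T^{3j+1}\qquad(j=1,\dots,k),
$$
and define
\begin{align*}
P_j&:=2j/\eta+\bigl(h_j\Lambda\cap\Db(0,\alpha_jT^j)\bigr),\\
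P_j'&:=2j/\eta+\bigl((h_j/2+h_j\Lambda)\cap\Db(0,\alpha_jT^j)\bigr),\\
P_j''&:=(2j+1)/\eta+\bigl(h_j\Lambda\cap\Db(0,\beta_jT^j)\bigr).
\end{align*}
Let $z_1,\dots,z_m$ be the points of all the $P_j$ and $P_j''$, and let $z_{m+1},\dots,z_n$ be the points of all the $P_j'$. For small $\eta$, these points are at mutual distance at least $h_1/2$. Since $r_k/h_1\to0$ as $\eta\to0$, the disks of radius $r_k$ about them are pairwise disjoint.

Fix $j$, take $r=r_j$, and let $E,F$ be the two unions of disks in the definition of $R(Z,r,m)$. All the estimates below hold for sufficiently small $\eta$.

\medskip
\textbf{Lower bounds.}
We have $h_j^2/r=T^{j-1}$, and $h_j\to0$ as $\eta\to0$. Also
$$
\frac{\pi\varrho^2}{\pi\varrho+T^{j-1}}\geq\varrho-\frac{T^{j-1}}{\pi}\qquad(\varrho>0).
$$
Hence, by Lemma \ref{cloud}, the sets $(P_j)_r$ and $(P_j')_r$ have capacity at least $\alpha_jT^j-T^{j-1}$, and $(P_j'')_r$ has capacity at least $\beta_jT^j-T^{j-1}$.

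Add the extremal functions of $(P_j)_r$ and $(P_j'')_r$, each normalized to vanish at $\infty$ and to have positive derivative there. As $\eta\to0$, these two sets have bounded diameters and their distance tends to infinity. By Schwarz's lemma, the sum is therefore bounded by $1+o(1)$. It follows that
$$
\gamma(E\cup F)\geq\gamma(E)\geq t_jT^j-3T^{j-1},\qquad\gamma(F)\geq\alpha_jT^j-T^{j-1}.
$$

\medskip
\textbf{Upper bounds.}
We cover the sets by disks and add the radii. For $l\leq j$, the set $(P_l\cup P_l')_r$ lies in a disk of radius $\alpha_lT^l+r$, and $(P_l'')_r$ lies in a disk of radius $\beta_lT^l+r$. The radii with $l<j$ add up to at most $CT^{j-1}$.

For $l>j$, we use the small disks themselves. The sets $P_l,P_l',P_l''$ together have at most $CT^{2l}/h_l^2=C\eta^{-2}T^{-2l}$ points. So the corresponding radii add up to at most
$$
C\sum_{l>j}T^{3j+1-2l}\leq CT^{j-1}.
$$
Consequently,
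$$
\gamma(E)\leq\gamma(E\cup F)\leq t_jT^j+CT^{j-1},\qquad\gamma(F)\leq\alpha_jT^j+CT^{j-1}.
$$

\medskip
Since $t_j+\alpha_j=1$, these bounds give
$$
R(Z,r_j,m)=\frac{t_j+O(1/T)}{1+O(1/T)},
$$
with absolute implied constants. Choose $T$ large enough, and then $\eta$ small enough to serve for all $j$.
\end{proof}

\begin{remark}
The construction needs many disks, whose radius is far smaller than their spacing. The experiments reported in \cite{YR} involve at most $40$ disks, which may be why they did not detect it.
\end{remark}

\subsection{Open questions}
We leave three questions unanswered.
\begin{enumerate}[\rm(1)]
\item Does $\gamma(K+B)\geq\gamma(K)+\gamma(B)$ hold for all compact sets $K$ and $B$?
\item Is $r\mapsto\gamma(K_r)$ concave for every compact $K$? This would sharpen Theorem \ref{mono}.
\item What is the smallest number of disks for which $R(Z,r,m)$ can fail to be monotone?
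\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHL} L. Ahlfors, \emph{Bounded analytic functions}, Duke Math. J. \textbf{14} (1947), 1--11.

\bibitem{BOR} C. Borell, \emph{Hitting probabilities of killed Brownian motion: a study on geometric regularity}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 451--467.

\bibitem{GARA} P. R. Garabedian, \emph{Schwarz's lemma and the Szeg\H{o} kernel function}, Trans. Amer. Math. Soc. \textbf{67} (1949), 1--35.

\bibitem{GAR} J. Garnett, \emph{Analytic capacity and measure}, Lecture Notes in Math. 297, Springer, Berlin, 1972.

\bibitem{KNE} M. Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. \textbf{5} (1951), 241--251.

\bibitem{MEL} M. S. Melnikov, \emph{Analytic capacity: a discrete approach and the curvature of measure}, Sb. Math. \textbf{186} (1995), 827--846.

\bibitem{POM} Ch. Pommerenke, \emph{\"Uber die Kapazit\"at der Summe von Kontinuen}, Math. Ann. \textbf{139} (1959), 127--132.

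\bibitem{RAN} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{SAR} A. D. Sarkar, \emph{Subadditivity of analytic capacity}, preprint (2026), arXiv:2612.12389.

\bibitem{TOL} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. \textbf{190} (2003), 105--149.

\bibitem{VIT} A. G. Vitushkin, \emph{The analytic capacity of sets in problems of approximation theory}, Russian Math. Surveys \textbf{22} (1967), no.~6, 139--200.

\bibitem{YR} M. Younsi and T. Ransford, \emph{Computation of analytic capacity and applications to the subadditivity problem}, Comput. Methods Funct. Theory \textbf{13} (2013), 337--382.

\bibitem{ZHO} D. Zhong, \emph{Smith's slope problem and finite variations of analytic capacity}, preprint (2026), arXiv:2611.38513.

\end{thebibliography}

\end{document}
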